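\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BMOA}{\operatorname{BMOA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Riesz projection and Rudin--Shapiro polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Konyagin, Queff\'elec, Saksman,
and Seip that there is no $p>2$ for which the Riesz projection is a contraction
from $L^\infty(\T^n)$ to $L^p(\T^n)$ in every dimension $n$. The counterexamples
are explicit trigonometric polynomials with coefficients $\pm1$, and the
parallelogram law takes the place of the lower bound for spherical Lebesgue
constants. The argument also shows that the critical exponent in dimension $n$
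is $2+O(1/\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the integrability of the Riesz projection of a
bounded function of many variables. On the unit circle $\T$, such a projection
lies in $\BMOA$ and hence in $L^p$ for all finite $p$. Marzo and Seip \cite{MS}
asked whether any exponent $p>2$ survives on the infinite-dimensional torus
$\T^\infty$, and Konyagin, Queff\'elec, Saksman, and Seip \cite[Thm.~2.1]{KQSS}
proved that none does.

The proof in \cite{KQSS}, which is the only one we know of, works with the dual
problem. By attaching an auxiliary variable to each facet of a convex lattice
polytope, it turns the corresponding partial sum operator into a Riesz
projection. It then takes the polytope spanned by the lattice points of a large
Euclidean ball and appeals to the lower bound of Ilyin and Babenko for the $L^1$
norm of the spherical Dirichlet kernel.

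In Section~\ref{sec:main}, we give a proof that needs no duality, no convex
geometry, and no estimate for Lebesgue constants. We keep the auxiliary
variables of \cite{KQSS}, but we use them on polynomials of degree at most one
in each variable. The point is that Riesz projection can then extract an
\emph{arbitrary} set of terms. In particular, it can separate the positive terms
of a Rudin--Shapiro polynomial from the negative ones, and so undo the
cancellation that makes this polynomial small. The short Section~\ref{sec:rate},
which is not needed for the theorem, records the numerical bound that comes out
of the proof.

\subsection*{Notation}
All tori carry normalized Haar measure, and $\|\cdot\|_p$ is the norm of the
corresponding $L^p$ space. We write
$z^\alpha:=z_1^{\alpha_1}\cdots z_k^{\alpha_k}$ for $z$ in $\T^k$ and $\alpha$
in $\Z^k$.

\section{The critical exponent of the Riesz projection in high dimensions}
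\label{sec:main}

For $1\le n\le\infty$, the Riesz projection $P_n^+$ is the orthogonal projection
on $L^2(\T^n)$ that deletes from a Fourier series every term in which some
variable has a negative exponent. For $p\ge2$, we set
\[
\|P_n^+\|_{\infty,p}:=\sup_{\|g\|_\infty\le1}\|P_n^+g\|_p,
\]
and we define the critical exponent
\[
p_n:=\sup\big\{p\ge2:\ \|P_n^+\|_{\infty,p}\le1\big\}.
\]
The quantity $\|P_n^+\|_{\infty,p}$ equals $1$ when $p=2$ and is nondecreasing
in $p$. It is also nondecreasing in $n$, since a function need not depend on all
the variables. Hence
\begin{equation}\label{eq:mono}
2\le p_\infty\le p_{n+1}\le p_n,\qquad n=1,2,\ldots.
\end{equation}

It was shown in \cite{MS} that $p_1=4$ and that $2<p_n<4$ for $1<n<\infty$.
Brevig \cite{B} obtained the bound $p_\infty\le3.31138$ before the value of
$p_\infty$ was found in \cite{KQSS}. We will prove the result of \cite{KQSS}
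along with an explicit estimate in terms of
\[
\rho_p:=\frac{\|1+z_1\|_p}{\|1+z_1\|_2}=\frac{\|1+z_1\|_p}{\sqrt2}.
\]
Since $|1+z_1|$ is not constant on $\T$, H\"older's inequality is strict, and
$\rho_p>1$ for every $p>2$.

\begin{theorem}\label{thm:main}
If $2<p<\infty$, $k\ge1$, and $n\ge k+2^k$, then
\begin{equation}\label{eq:main}
\|P_n^+\|_{\infty,p}\ge 2^{-3/2}\rho_p^{\,k}.
\end{equation}
Consequently, $p_\infty=\lim_{n\to\infty}p_n=2$.
\end{theorem}

Taking $n=\infty$, letting $k\to\infty$, and using that
$\|g\|_q\le\|g\|_\infty$, we recover \cite[Cor.~2.2]{KQSS}.

\begin{corollary}\label{cor:unbounded}
If $2<p<q\le\infty$, then $P_\infty^+$ is unbounded from $L^q(\T^\infty)$ to
$L^p(\T^\infty)$.
\end{corollary}

By the closed graph theorem, there is therefore, for each $p>2$, a bounded
function $g$ such that $P_\infty^+g$ is not in $L^p(\T^\infty)$. On the other
hand, $|\langle h,P_\infty^+g\rangle|=|\langle h,g\rangle|\le\|h\|_1\|g\|_\infty$
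for every analytic polynomial $h$, so that $P_\infty^+g$ defines a bounded
functional on the Hardy space $H^1(\T^\infty)$. This gives \cite[Cor.~2.3]{KQSS}.

\begin{corollary}\label{cor:dual}
There is no $p>2$ for which $H^p(\T^\infty)$ contains $H^1(\T^\infty)^*$.
\end{corollary}

Our test functions come from the classical construction of Shapiro \cite{S} and
Rudin \cite{R}, with a new variable at each step. This variant is also known;
see for instance Maurizi and Queff\'elec \cite[Sect.~3]{MQ}.

\begin{lemma}\label{lem:RS}
For every $k\ge1$, there are signs $\varepsilon_\alpha=\pm1$ such that
\[
F_k(z):=\sum_{\alpha\in\{0,1\}^k}\varepsilon_\alpha z^\alpha
\qquad\text{satisfies}\qquad \|F_k\|_\infty\le2^{(k+1)/2}.
\]
\end{lemma}

\begin{proof}
Set $F_0=G_0=1$ and
\[
F_j:=F_{j-1}+z_jG_{j-1},\qquad G_j:=F_{j-1}-z_jG_{j-1}.
\]
By induction, both $F_j$ and $G_j$ are of the form
$\sum_{\alpha\in\{0,1\}^j}\pm z^\alpha$. By the parallelogram law,
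$|F_j|^2+|G_j|^2$ doubles at each step, whence $|F_k|^2+|G_k|^2=2^{k+1}$ on
$\T^k$.
\end{proof}

It remains to sort the terms of $F_k$ by sign. To delete the term indexed by
$\beta$, we will impose the condition that $\alpha$ differ from $\beta$ in at
least one coordinate. On $\{0,1\}^k$ this is an affine inequality in $\alpha$,
a fact familiar from integer programming \cite{BJ}. It can therefore be encoded
in the exponent of an auxiliary variable, as is done for facets in
\cite[Lem.~2.5 and 2.6]{KQSS}. We give the argument in full.

\begin{lemma}\label{lem:select}
Let $f(z)=\sum_{\alpha\in\{0,1\}^k}c_\alpha z^\alpha$, let $E$ be any subset of
$\{0,1\}^k$, and set $S_Ef(z):=\sum_{\alpha\in E}c_\alpha z^\alpha$. If
$2\le p<\infty$ and $n\ge k+2^k$, then
\[
\|S_Ef\|_p\le\|P_n^+\|_{\infty,p}\,\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
The number of coordinates in which two points $\alpha$ and $\beta$ of
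$\{0,1\}^k$ differ is
\begin{equation}\label{eq:affine}
d(\alpha,\beta)=\sum_{j=1}^k\big(\beta_j+(1-2\beta_j)\alpha_j\big).
\end{equation}
We introduce a variable $w_\beta$ in $\T$ for each $\beta$ in
$E^c:=\{0,1\}^k\setminus E$ and set
\[
g(z,w):=\sum_{\alpha\in\{0,1\}^k}c_\alpha z^\alpha
\prod_{\beta\in E^c}w_\beta^{\,d(\alpha,\beta)-1}.
\]
There are at most $k+2^k$ variables, so we may regard $g$ as a function on
$\T^n$. The exponent of $w_\beta$ is negative if and only if $\alpha=\beta$.
Hence $P_n^+$ keeps exactly those terms of $g$ for which $\alpha$ is in $E$.

By \eqref{eq:affine}, the product over $\beta$ equals
$\lambda_0\lambda_1^{\alpha_1}\cdots\lambda_k^{\alpha_k}$, where
$\lambda_0,\ldots,\lambda_k$ are unimodular and depend only on $w$. Thus
\[
g(z,w)=\lambda_0\,f(\lambda_1z_1,\ldots,\lambda_kz_k)
\quad\text{and}\quad
P_n^+g(z,w)=\lambda_0\,(S_Ef)(\lambda_1z_1,\ldots,\lambda_kz_k).
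\]
The first identity gives $\|g\|_\infty=\|f\|_\infty$. The second gives
$\|P_n^+g\|_p=\|S_Ef\|_p$, when we integrate first in $z$ and use rotation
invariance. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_k$ be as in Lemma~\ref{lem:RS}, and set
$E:=\{\alpha:\ \varepsilon_\alpha=1\}$. Then
\[
S_EF_k-S_{E^c}F_k=\sum_{\alpha\in\{0,1\}^k}z^\alpha=\prod_{j=1}^k(1+z_j).
\]
The product has $L^p$ norm $2^{k/2}\rho_p^{\,k}$. The triangle inequality and the
two lemmas now yield
\[
2^{k/2}\rho_p^{\,k}\le\|S_EF_k\|_p+\|S_{E^c}F_k\|_p
\le2\cdot2^{(k+1)/2}\,\|P_n^+\|_{\infty,p},
\]
which is \eqref{eq:main}. Since $\rho_p>1$, it follows that
$\|P_n^+\|_{\infty,p}>1$, and hence $p_n\le p$, for all sufficiently large $n$.
As $p>2$ was arbitrary, \eqref{eq:mono} shows that
$p_\infty=\lim_{n\to\infty}p_n=2$.
\end{proof}

\section{An effective bound for the critical exponent}\label{sec:rate}

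Brevig, Llinares, and Seip \cite{BLS} conjectured that $p_n=2+2/n$, and they
remarked that the argument of \cite{KQSS} gives no effective upper bound for
$p_n$. The inequality $p_n\ge2+2/n$ follows from their work combined with a
recent one-dimensional theorem of Fu and Li \cite{FL}. Theorem~\ref{thm:main}
supplies an upper bound that is effective, although far from the conjectured
value.

\begin{corollary}\label{cor:rate}
If $k\ge9$ and $n\ge k+2^k$, then $p_n\le2+16/(k-8)$. In particular,
$p_n=2+O(1/\log n)$ when $n\to\infty$.
\end{corollary}

\begin{proof}
The function $u(\theta):=|1+e^{i\theta}|^2/2=1+\cos\theta$ has mean $1$. The
expansion
\[
\log u(\theta)=-\log2+2\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j}\cos j\theta,
\]
which converges in $L^2$, shows that $u\log u$ has mean $1-\log2$. Jensen's
inequality for the probability measure $u\,d\theta/(2\pi)$ therefore gives
\[
\log\rho_p=\frac1p\log\int_0^{2\pi}u^{p/2-1}\,\frac{u\,d\theta}{2\pi}
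\ge\Big(\frac12-\frac1p\Big)(1-\log2).
\]
We choose $p:=2+16/(k-8)$, so that $1/2-1/p=4/k$. By \eqref{eq:main},
\[
\log\|P_n^+\|_{\infty,p}\ge4(1-\log2)-\tfrac32\log2>0,
\]
whence $p_n\le p$. The last assertion follows on taking
$k=\lfloor\log n/\log2\rfloor-1$.
\end{proof}

\end{document}
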